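# The stochastic heavy ball converges to a local minimum: a short proof without invariant manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gadat, Panloup and Saadane that the stochastic heavy ball converges almost surely to a local minimum. It consists of an energy estimate, a comparison of two independent continuations of the algorithm, and a Borel–Cantelli argument. For polynomial memory it removes the sub-Gaussian assumption and extends the step exponent from $\beta<1/3$ to $\beta<1$. The original statements need three corrections, and we show by counterexample that each is necessary.

## 1. The theorem

The stochastic heavy ball in $\mathbb R^d$ is the recursion

$$X_{n+1}=X_n-\gamma_{n+1}Y_n,\qquad Y_{n+1}=Y_n+\gamma_{n+1}r_n\big(\nabla f(X_n)-Y_n+\xi_{n+1}\big).$$

The starting point is deterministic and $(\xi_n)$ is a martingale difference sequence for a filtration $(\mathcal F_n)$. Write $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_n]$. A *strict saddle* is a critical point at which the Hessian has a negative eigenvalue. The hypotheses are the following.

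- **(H1)** $f$ is $C^2$ and coercive, its Hessian is bounded, $|\nabla f|^2\le Cf$, and each level set contains finitely many critical points.
- **(H2)** $\mathbb E_n|\xi_{n+1}|^2\le C(1+f(X_n))$.
- **(H3)** $\gamma_n=\gamma n^{-\beta}$ with $0<\beta\le1$. The sequence $r_n>0$ is non-increasing, and
$$\sum\gamma_{n+1}r_n=\infty,\qquad \sum\gamma_{n+1}^2r_n<\infty,\qquad c_r:=\limsup\frac{r_n^{-1}-r_{n-1}^{-1}}{2\gamma_{n+1}}<1.$$
- **(H4)** For each unit vector $v$ there is $c_v>0$ with $\mathbb E_n|\langle\xi_{n+1},v\rangle|\ge c_v$ for all $n$.
- **(H5)** Every critical point is a local minimum or a strict saddle.

The memory is *exponential* if $r_n=r$. It is *polynomial* if $r_n=r/(\gamma_1+\dots+\gamma_n)$ for $n\ge1$. In these two cases (H3) requires $\beta>1/2$ and $r>1/2$ respectively.

**Theorem.** *Assume (H1)–(H3).*

*(i) If $\inf r_n>0$, or if every critical point is a local minimum, then $X_n$ converges a.s. to a critical point.*

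*(ii) Assume also (H4) and (H5). If the memory is exponential, or polynomial with $\beta<1$, then $X_n$ converges a.s. to a local minimum.*

### Relation to the original statement

The main non-convex result of [1] is its Theorem 2, which builds on its Theorem 1. We refer to the September 2016 version. Its separate results on rates and fluctuations for strongly convex $f$ are not treated here.

Part (ii) is Theorem 2 of [1]. For polynomial memory, [1] also requires sub-Gaussian noise and $\beta<1/3$. We write the ellipticity condition (H4) conditionally on the past, as it is used there. The three corrections are as follows.

1. Theorem 1 of [1] asserts convergence to a critical point under (H1)–(H3) alone. **This is false for polynomial memory** (Example 1), which is why (i) has a restriction. In the notation below, the argument in [1] needs $\sum h_nD_n<\infty$ but has only $\sum a_nD_n<\infty$. Our proof of (ii) does not rely on that assertion.
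2. The variance bound is printed in [1] with $(1+f)^2$, but its proof uses (H2). With the square, the iterates can diverge (Example 2).
3. Hypothesis (H5) is not listed in [1], but its proof treats only linearly unstable critical points. Without (H5), part (ii) fails for both memories (Examples 3 and 4).

### Previous proofs

The proof in [1] first applies the ODE method. For exponential memory it then quotes the trap theorem of Brandière and Duflo [4]. For polynomial memory it uses Benaïm's Lyapunov function built from the stable manifold [3], Pemantle's crossing argument [11], and a chaining estimate.

Raimond and Tarrès [13] found gaps in [4] and proved a corrected version. At a saddle, their version requires a Hölder continuous Jacobian and noise moments of order above two, neither of which is assumed here.

Barakat, Bianchi, Hachem and Schechtman [2] weakened the noise and step restrictions for closely related schemes with i.i.d. samples. They use the ODE method and a non-autonomous invariant manifold theorem. Liu and Yuan [8, 9] treat a constant momentum parameter. Their saddle avoidance proof uses the centre manifold theorem, with $f\in C^3$ and locally bounded noise. Qiu, Ma, Milzarek and Zhang [12] dispense with ellipticity for general recursions started from a point with a density, using a pathwise Lyapunov–Perron construction.

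### What is new

The proof in Sections 2–4 uses no limiting ODE, invariant manifold or trap theorem, and it handles both memories together. Its main idea is that two independent continuations from the same past separate with probability bounded below. Each of them therefore leaves the saddle with probability bounded below, and we never need to locate the stable manifold. To my knowledge this argument, part (ii) under these hypotheses, and Example 1 are new.

Besides the convergence of non-negative supermartingales, we use two textbook facts.

- **Burkholder's inequality** [5]. If $M=\sum d_i$ is an $L^2$-convergent sum of martingale differences, then $\|M\|_{3/2}\ge c\,\|(\sum d_i^2)^{1/2}\|_{3/2}$ for an absolute constant $c>0$.
- **Conditional Borel–Cantelli** [10, Ch. VII]. If $0\le\zeta_k\le C$ and $\zeta_k$ is $\mathcal G_{k+1}$-measurable for a filtration $(\mathcal G_k)$, then a.s. $\sum\zeta_k<\infty$ if and only if $\sum\mathbb E[\zeta_k\mid\mathcal G_k]<\infty$.

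Several ingredients are borrowed. The energy and the cross term $\langle\nabla f(x),y\rangle$ appear in [1], and the supermartingale step is that of Robbins and Siegmund. Lemma 2 has a deterministic precursor in [6]. Comparing two trajectories near a saddle is an idea from perturbed gradient descent [7]. Lower bounds on martingale tails are used in [4], and cone inequalities are classical in hyperbolic dynamics.

## 2. Energy, and the proof of (i)

Adding a constant, assume $f\ge1$. The positive constants $c,C$ may change from line to line. Put

$$a_n=\gamma_{n+1}r_n,\qquad h_n=\gamma_{n+1}\sqrt{r_n},\qquad V_n=Y_n/\sqrt{r_n},\qquad G_n=\nabla f(X_n).$$

Thus $\sum a_n=\infty$, $\sum h_n^2<\infty$ and $a_n=\sqrt{r_n}\,h_n\le Ch_n$. With $q_n=\sqrt{r_n/r_{n+1}}$ and $\theta_n=q_n(1-a_n)$, the recursion becomes

$$X_{n+1}=X_n-h_nV_n,\qquad V_{n+1}=\theta_nV_n+q_nh_n(G_n+\xi_{n+1}).\tag{1}$$

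Fix $\kappa>0$ with $c_r<1-2\kappa$. For large $n$, (H3) gives $q_n^2\le1+2(1-2\kappa)a_n$, and so

$$1\le q_n\le1+(1-2\kappa)a_n,\qquad 1-a_n\le\theta_n\le1-2\kappa a_n.\tag{2}$$

Define

$$\mathcal E_n=f(X_n)+\tfrac12|V_n|^2,\qquad D_n=|G_n|^2+|V_n|^2.$$

**Lemma 1.** *Almost surely $\mathcal E_n$ has a finite limit $\mathcal E_\infty$ and $\sum a_nD_n<\infty$. For $m\ge n$ we have $\mathbb E_n\mathcal E_m\le C\mathcal E_n$ and*

$$|D_m-D_n|\le C\sum_{n\le j<m}h_jD_j+2|\mathcal E_m-\mathcal E_n|.\tag{3}$$

*Proof.* For large $n$, (1), (2), (H1) and (H2) give

$$f(X_{n+1})\le f(X_n)-h_n\langle G_n,V_n\rangle+Ch_n^2\mathcal E_n,$$

$$\tfrac12\mathbb E_n|V_{n+1}|^2\le(\tfrac12-\kappa a_n)|V_n|^2+\theta_nq_nh_n\langle G_n,V_n\rangle+Ch_n^2\mathcal E_n.$$

Since $\theta_nq_n=1+O(h_n)$, adding these yields

$$\mathbb E_n\mathcal E_{n+1}\le(1+Ch_n^2)\mathcal E_n-\kappa a_n|V_n|^2.\tag{4}$$

After enlarging $C$, this holds for all $n$. Hence $\mathcal E_n\prod_{i\ge n}(1+Ch_i^2)$ is a non-negative supermartingale, which proves both claims about $\mathcal E_n$. Taking expectations in (4) and summing gives $\sum a_n\mathbb E|V_n|^2<\infty$.

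Next, $G_{n+1}$ is $\mathcal F_n$-measurable, $|G_{n+1}-G_n|\le C\gamma_{n+1}|Y_n|$, and $\gamma_{n+1}|Y_n|^2=a_n|V_n|^2$. Therefore

$$\begin{aligned}\mathbb E_n\langle G_{n+1},Y_{n+1}\rangle-\langle G_n,Y_n\rangle&=a_n\langle G_n,G_n-Y_n\rangle+\langle G_{n+1}-G_n,\,Y_n+a_n(G_n-Y_n)\rangle\\&\ge\tfrac12a_n|G_n|^2-Ca_n|V_n|^2.\end{aligned}$$

As $\mathbb E|\langle G_n,Y_n\rangle|\le C\,\mathbb E\mathcal E_n$ is bounded, summing gives $\sum a_n\mathbb E|G_n|^2<\infty$.

Finally, $D_n=\psi(X_n)+2\mathcal E_n$ with $\psi=|\nabla f|^2-2f$. On the segment $[X_j,X_{j+1}]$ we have $|\nabla\psi|\le C|\nabla f|\le C\sqrt{D_j}$. This segment has length at most $h_j\sqrt{D_j}$, and (3) follows. ∎

So a.s. $(X_n,V_n)$ is bounded, $X_{n+1}-X_n\to0$, and $\liminf D_n=0$. Let

$$K=\{x:\ X_{n_i}\to x\text{ and }D_{n_i}\to0\text{ along some subsequence }(n_i)\}.$$

This random set is non-empty. On it $\nabla f=0$ and $f=\mathcal E_\infty$, so it is finite by (H1).

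**Lemma 2.** *Almost surely, if $K$ contains a local minimum $x$, then $X_n\to x$.*

*Proof.* The minimum is strict, since otherwise there would be infinitely many critical points at its level. So for small $\rho>0$, the minimum of $f$ on the shell $\rho\le|y-x|\le2\rho$ exceeds $f(x)=\mathcal E_\infty\ge\limsup f(X_n)$. Eventually $X_n$ neither visits the shell nor jumps across it. It enters the inner ball infinitely often, so it eventually stays there. ∎

**Proof of (i).** If every critical point is a local minimum, apply Lemma 2.

If $\inf r_n>0$, then $\sum h_nD_n<\infty$. By (3), $D_n$ converges, necessarily to $0$. Every cluster point of $X_n$ therefore lies in the finite set $K$. Since the steps tend to zero, $X_n$ converges. ∎

## 3. Leaving a strict saddle

In Sections 3 and 4 we assume the hypotheses of (ii). Then $h_n$ is decreasing and $h_n\asymp n^{-\alpha}$, where $\alpha=\beta$ for exponential memory and $\alpha=(1+\beta)/2$ for polynomial memory. In both cases $\alpha\le1$. Put

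$$Z_n=(X_n,V_n),\qquad t_n=\sum_{j<n}h_j,\qquad N_\delta(n)=\min\{N:\ t_N-t_n\ge\delta^{-1}\log n\}.$$

**Lemma 3.** *Let $x^*$ be a strict saddle and $z^*=(x^*,0)$. For every sufficiently small $\delta>0$ and every $n\ge1/\delta$,*

$$\mathbb P\Big(\max_{n\le j\le N_\delta(n)}|Z_j-Z_n|>\delta\ \Big|\ \mathcal F_n\Big)\ge\delta\qquad\text{a.s. on }\{|Z_n-z^*|<\delta\}.$$

*Proof.* We will use a small parameter $\varepsilon$. The constants $c,C$ do not depend on $\varepsilon$, on $\delta\le1$, on $n$, or on the past.

**Linearisation.** Write (1) as $Z_{j+1}=Z_j+h_jF_j(Z_j)+h_jq_j(0,\xi_{j+1})$, where

$$F_j(x,v)=(-v,\ q_j\nabla f(x)-b_jv),\qquad b_j=(1-\theta_j)/h_j.$$

Here $b_j\to b$, with $b=\sqrt r$ for exponential memory and $b=0$ for polynomial memory. As $j\to\infty$ and $z\to z^*$, the derivative $DF_j(z)$ tends to

$$A:(x,v)\mapsto(-v,\ \nabla^2f(x^*)x-bv).$$

Diagonalising the Hessian splits $A$ into $2\times2$ blocks with characteristic polynomials $s^2+bs+\nu$, one for each Hessian eigenvalue $\nu$. The smallest $\nu$ is negative and gives a simple root $\lambda>0$. Every root different from $\lambda$, in any block, has smaller real part.

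There is thus an invariant splitting $\mathbb R^{2d}=E^+\oplus E^-$ and a number $g\in(0,\lambda)$ such that $A=\lambda$ on $E^+$ and the eigenvalues on $E^-$ have real part less than $\lambda-2g$. Using an adapted inner product on $E^-$, choose a norm $\|z\|=\|z^+\|+\|z^-\|$ with

$$\|(I+hA)z^-\|\le(1+(\lambda-2g)h)\|z^-\|\quad\text{for all small }h>0.\tag{5}$$

Let $e$ be a unit Hessian eigenvector for the smallest $\nu$. The linear form $\ell(x,v)=\langle e,v-(\lambda+b)x\rangle$ satisfies $\ell\circ A=\lambda\ell$. It therefore vanishes on $E^-$, and $|\ell(z)|\le C\|z^+\|$.

**Two continuations.** Fix a past $\mathcal F_n$ with $|Z_n-z^*|<\delta$. Draw two independent samples $(\xi_j)_{j>n}$ and $(\xi'_j)_{j>n}$ from the conditional law of the future noise, and let $Z,Z'$ be the resulting trajectories. For the rest of this proof, $\mathbb P$ and $\mathbb E$ refer to this experiment.

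The vectors $\eta_{j+1}=q_j(0,\xi_{j+1}-\xi'_{j+1})$ are martingale differences. By (H2) and Lemma 1, $\mathbb E\|\eta_j\|^2\le C$. By (H4) and Jensen's inequality in $\xi'$, $\mathbb E|\ell(\eta_j)|\ge c$. For $j\ge n$ define the discounted future noise

$$S_j=\sum_{i\ge j}w_{ji}\,\eta_{i+1},\qquad w_{ji}=h_i\prod_{l=j}^{i}(1+\lambda h_l)^{-1}.$$

We claim that

$$\mathbb E\|S_j\|^2\le Ch_n\quad(j\ge n),\qquad \mathbb E\|S_n^+\|\ge c\sqrt{h_n}.\tag{6}$$

Telescoping gives $\sum_iw_{ji}\le1/\lambda$. Also $w_{ji}\le h_n$, so the first bound follows by orthogonality.

For the second, the indices $n\le i\le n+1/h_n$ satisfy $i\le Cn$, and hence $w_{ni}\ge ch_n$. Thus $\sum_iw_{ni}^2\ge ch_n$. Put $M=\ell(S_n)=\sum d_i$ with $d_i=w_{ni}\ell(\eta_{i+1})$. The inequalities of Burkholder and Jensen give

$$\|M\|_{3/2}\ge c\Big(\sum_i(\mathbb E|d_i|)^2\Big)^{1/2}\ge c\sqrt{h_n}.$$

By Cauchy–Schwarz, $\mathbb E|M|\ge(\mathbb E|M|^{3/2})^2/\mathbb EM^2\ge c\sqrt{h_n}$. This proves (6).

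**If both continuations stay, then $S_n^+$ is small.** Let $N=N_\delta(n)$. Let $T$ be the event that $|Z_j-Z_n|\le\delta$ for all $n\le j\le N$, and define $T'$ likewise. Fix $0<\varepsilon\le\min(g,1)$ and put

$$W_j=Z_j-Z_j'+S_j.$$

Since $S_{j+1}=(1+\lambda h_j)S_j-h_j\eta_{j+1}$, the noise increments cancel:

$$W_{j+1}=(I+h_jA)W_j+h_j(\lambda-A)S_j+h_j\rho_j,$$

where $\rho_j=F_j(Z_j)-F_j(Z_j')-A(Z_j-Z_j')$. Note that $(\lambda-A)S_j\in E^-$. If $\delta$ is small enough in terms of $\varepsilon$, then on $T\cap T'$ we have

$$\|\rho_j\|\le\varepsilon^2\|Z_j-Z_j'\|\le\varepsilon^2(\|W_j\|+\|S_j\|)\qquad(n\le j<N).$$

Set $\Phi(z)=\|z^+\|-\varepsilon\|z^-\|$ and $\mu=\lambda-g>0$. By (5), on $T\cap T'$,

$$\begin{aligned}\Phi(W_{j+1})&\ge\big(1+(\lambda-\varepsilon^2)h_j\big)\|W_j^+\|-\varepsilon\big(1+(\lambda-2g+\varepsilon)h_j\big)\|W_j^-\|-C\varepsilon h_j\|S_j\|\\&\ge(1+\mu h_j)\Phi(W_j)-C\varepsilon h_j\|S_j\|.\end{aligned}$$

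Divide by $Q_{j+1}=\prod_{i=n}^j(1+\mu h_i)$ and sum. Since $W_n=S_n$ and $\Phi(W_N)\le C+\|S_N\|$, we obtain on $T\cap T'$

$$\|S_n^+\|\le\varepsilon\|S_n\|+C\varepsilon\sum_{j=n}^{N-1}\frac{h_j\|S_j\|}{Q_{j+1}}+\frac{C+\|S_N\|}{Q_N}.\tag{7}$$

Telescoping gives $\sum h_j/Q_{j+1}\le1/\mu$. For small $\delta$ we also have $Q_N\ge\exp(\mu(t_N-t_n)/2)\ge n$. By (6) and $h_n\ge c/n$, the right side of (7) has expectation at most $C(\varepsilon+n^{-1/2})\sqrt{h_n}$.

**Conclusion.** The complement of $T\cap T'$ has probability at most $2\mathbb P(T^c)$. Use (7) on $T\cap T'$ and Cauchy–Schwarz on the complement:

$$c\sqrt{h_n}\le\mathbb E\|S_n^+\|\le C\sqrt{h_n}\,\big(\varepsilon+n^{-1/2}+\mathbb P(T^c)^{1/2}\big).$$

Choose $\varepsilon$ small, and then $\delta$ small. Since $n\ge1/\delta$, this bounds $\mathbb P(T^c)$ below by a positive constant independent of $\delta$. ∎

## 4. Proof of (ii)

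By (H5) and Lemma 2, it suffices to show that a.s. some point of $K$ is not a strict saddle.

Fix $\delta=1/m$ for an integer $m\ge3$. Set $n_0=m$ and $n_{k+1}=N_\delta(n_k)$. Give the block $I_k=[n_k,n_{k+1}]$ the weight $\omega_k=\sqrt{r_{n_{k+1}}}$.

**The total weight is infinite.** This is clear for exponential memory. For polynomial memory, $t_n\asymp n^{(1-\beta)/2}\asymp r_n^{-1/2}$. Hence $t_{n_{k+1}}-t_{n_k}=O(\log t_{n_k})$, which gives $t_{n_k}=O(k\log k)$. So $\omega_k\ge c/(k\log k)$ for large $k$, and $\sum\omega_k=\infty$.

Call $I_k$ *stuck at* $x\in K$ if $|Z_j-(x,0)|\le\delta/2$ for all $j\in I_k$.

**The blocks that are not stuck have finite total weight a.s.** Let $J_k=\sum_{n_k\le j<n_{k+1}}h_jD_j$. By Lemma 1,

$$\sum_k\omega_kJ_k\le\sum_ja_jD_j<\infty.\tag{8}$$

As $t_{n_{k+1}}-t_{n_k}\ge1$, we have $\min_{I_k}D_j\le J_k$. Then (3) gives $\max_{I_k}D_j\le CJ_k+o(1)$.

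Along any subsequence with $J_k\to0$, the definition of $K$ therefore gives $\max_{j\in I_k}\operatorname{dist}(Z_j,K\times\{0\})\to0$. Since $K$ is finite and $X_{j+1}-X_j\to0$, these blocks are eventually stuck. So $J_k$ is bounded away from zero on all but finitely many of the blocks that are not stuck, and (8) proves the claim.

**Conclusion.** Let $B_k=\{\max_{j\in I_k}|Z_j-Z_{n_k}|>\delta\}$. On $B_k$ the block $I_k$ is not stuck, so $\sum\omega_k\mathbf 1_{B_k}<\infty$ a.s. By conditional Borel–Cantelli,

$$\sum_k\omega_k\,\mathbb P(B_k\mid\mathcal F_{n_k})<\infty\quad\text{a.s.}\tag{9}$$

Let $\Sigma_\delta$ be the set of strict saddles for which Lemma 3 holds with this $\delta$. Almost surely, each block stuck at a point of $\Sigma_\delta$ has $\mathbb P(B_k\mid\mathcal F_{n_k})\ge\delta$. Only countably many null sets are involved, because a union of open balls equals the union of countably many of them.

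The stuck blocks have infinite total weight, so (9) shows that a.s. $K\not\subset\Sigma_\delta$. This holds simultaneously for all $\delta=1/m$. By Lemma 3, any finite set of strict saddles lies in some $\Sigma_{1/m}$. Hence $K$ a.s. contains a point that is not a strict saddle. ∎

## 5. The corrections are necessary

This section is not needed for the proof above. Examples 1–3 have $d=1$.

The first two examples use the following device. Given reals with $\sum u_n^2<\infty$, let $\zeta_n$ be independent, equal to $u_n$ with probability $1/(1+u_n^2)$ and to $-1/u_n$ otherwise. These variables are centred and have variance at most $1$. With probability $\prod(1+u_n^2)^{-1}>0$, we have $\zeta_n=u_n$ for every $n$.

**Example 1: (H1)–(H3) do not imply convergence.** Take polynomial memory with $r>1/2$ and $\beta<1/3$. Let $f(x)=1+(x^4-x^2)/2$ on $[-2,2]$, continued by its quadratic Taylor polynomials at $\pm2$. Then (H1) holds and $\operatorname{sech}''=-f'(\operatorname{sech})$. Put

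$$x(t)=\sum_{k\ge1}\operatorname{sech}(t-2^k).$$

All terms but the largest sum to $O(e^{-t/3})$, so $x''+f'(x)=O(e^{-t/3})$. The first three derivatives of $x$ are $O(x)$.

Let $x_n=x(t_n)$ and $v_n=(x_n-x_{n+1})/h_n$. This path solves (1) with $\xi_{n+1}$ replaced by

$$u_{n+1}=\frac{v_{n+1}-\theta_nv_n}{q_nh_n}-f'(x_n).$$

The quantities $h_n$, $h_{n+1}/h_n-1$, $q_n-1$ and $(1-\theta_n)/h_n$ are all $O(\sqrt{r_n})$. Taylor's formula therefore gives

$$u_{n+1}=O\big(\sqrt{r_n}\,x_n+e^{-t_n/3}\big).$$

Now $r_n\asymp h_nt_n^{-\rho}$ with $\rho=(1-3\beta)/(1-\beta)>0$. The sum of $h_nx_n^2$ over $2^k\le t_n<2^{k+1}$ is bounded uniformly in $k$. Hence $\sum u_n^2\le C+C\sum_k2^{-k\rho}<\infty$.

Take $\xi_n=\zeta_n$ and $Z_0=(x_0,v_0)$. With positive probability $X_n=x_n$ for all $n$, and then $\liminf X_n=0$ while $\limsup X_n=1$.

**Example 2: $(1+f)^2$ cannot replace $1+f$ in (H2).** Take $f(x)=x^2$, $r_n=1$ and $\gamma_n=1/n$. The path $(X_n,Y_n)=(2^n,-(n+1)2^n)$ is produced by the noise values $-(n+2)(n+3)2^n$. Apply the device to

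$$u_{n+1}=-(n+2)(n+3)2^n/(1+4^n).$$

Set $\xi_{n+1}=(1+4^n)\zeta_{n+1}$ as long as this path is followed, and use independent random signs afterwards. Then $\mathbb E_n\xi_{n+1}^2\le(1+f(X_n))^2$, and (H1) and (H3)–(H5) hold. Yet $X_n\to\infty$ with positive probability.

**Example 3: (H5) is needed for exponential memory.** Take $r_n=1$, $\gamma_n=1/(4n)$, independent random signs $\xi_n$, and $f\ge1$ with

$$f'(x)=\frac{x^2(1+x)}{16(1+x^2)}.$$

The critical points are $-1$ and $0$, and $0$ is not a local minimum. Also $f'(x)\le x/8$ for $x\ge0$.

Let $p_n=\prod_{j\le n}(1-\gamma_j)\asymp n^{-1/4}$ and $R_n=\sum_{j>n}\gamma_j\xi_j$. Since $\sum\gamma_j\xi_j/p_j$ converges a.s., Abel summation gives $\sup|R_n|/p_n<\infty$. Choose $M>0$ so that the event $\{|R_n|\le Mp_n\text{ for all }n\}$ has positive probability, and start at $(4M,0)$. With $U_n=X_n-2(Y_n+R_n)$,

$$X_{n+1}=(1-\tfrac12\gamma_{n+1})X_n+\gamma_{n+1}\big(\tfrac12U_n+R_n\big),$$

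$$U_{n+1}=(1-\tfrac12\gamma_{n+1})U_n+\gamma_{n+1}\big(\tfrac12X_n-2f'(X_n)-R_n\big).$$

On that event, induction gives $U_n\ge0$ and $X_n\ge4Mp_n\ge4|R_n|$. So $X_n$ stays positive, and part (i) forces $X_n\to0$.

**Example 4: (H5) is needed for polynomial memory.** Take any $\beta<1$ and $r>1/2$, with independent standard Gaussian noise. Start with $f_0(x)=1+|x|^6$ for $|x|\le1$, continued radially by the quadratic Taylor polynomial at radius $1$. By (i), $X_n\to0$. We will lower $f_0$ on small balls that the trajectory is likely to miss.

First we need a rate. Put $\phi_n=\mathbb E\mathcal E_n-1$ and $m_n=\mathbb E\langle X_n,Y_n\rangle=O(\sqrt{r_n})$. The recursion gives

$$m_{n+1}-m_n=a_n\mathbb E\big(\langle X_n,G_n\rangle-|V_n|^2\big)+O(a_n\sqrt{r_n}).$$

By convexity, $\langle X_n,G_n\rangle\ge f_0(X_n)-1$. Together with (4), this shows that $L_n=\phi_n-\frac{2\kappa}3m_n$ satisfies

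$$L_{n+1}\le(1-\tfrac{2\kappa}3a_n)L_n+Ca_n(\sqrt{r_n}+\gamma_{n+1}).$$

Since $na_n\to r(1-\beta)$, we get $\phi_n=O(n^{-p})$ for some $p\in(0,\beta)$ that does not depend on $d$. The maximal inequality for the non-negative supermartingale $\mathcal E_j\prod_{i\ge j}(1+Ch_i^2)-1$ then gives, for $0<s\le1$,

$$\mathbb P\Big(\sup_{j\ge n}|X_j|\ge s/2\Big)\le Cn^{-p}s^{-6}.$$

Take $n=\lceil s^{-7/p}\rceil$, so that this bound is $O(s)$, and fix $d\ge2+7/p$. For small $s$ there are at least $cs^{1-d}$ disjoint balls of radius $s^2$ centred on the sphere $|x|=s$. One of them, $B(z_s,s^2)$, is visited before time $n$ with probability at most $Cns^{d-1}=O(s)$. So it is ever visited with probability $O(s)$.

Let $s$ range over $2^{-k}$, $k\ge k_0$, with $k_0$ large. With positive probability the trajectory misses all these balls. On that event it is also the trajectory for

$$f(x)=f_0(x)-2\sum_ss^6\big(1-|x-z_s|^2/s^4\big)_+^3.$$

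Its limit $0$ is not a local minimum of $f$, because $f(z_s)=1-s^6<f(0)$.

It remains to check (H1). Each summand has $C^2$ norm $O(s^2)$, so only the condition on critical points needs proof. The critical points in $B(z_s,s^2)$ lie on the segment $x=(1+sy)z_s$, $|y|\le1$, where

$$f=1+s^6\big[(1+sy)^6-2(1-y^2)^3\big].$$

So each ball contains finitely many. For small $s$ the bracket has no multiple zero in $[-1,1]$, since this is true at $s=0$. The critical values in these balls thus differ from $1$ and tend to $1$. Hence each level set contains finitely many critical points.
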